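\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newcommand{\IA}{\mathbb A}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
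\newcommand{\Ik}{\Bbbk}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\seq}{\subseteq}
\newcommand{\W}{W^{X_r}_\bullet}

\title[A valuative criterion of K-polystability via residues]{A short proof of Wang's valuative criterion of K-polystability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Wang showed that the K-polystability of a log Fano pair is detected by the delta invariant of a linear series, obtained by refining along toric divisors. We give a short proof of this theorem, based on one torus-invariant volume form and its residues.
\end{abstract}

\maketitle

\section{Introduction}

Whether a Fano variety carries a K\"ahler-Einstein metric is decided by K-polystability, a notion going back to Tian \cite{Tia97} and Donaldson \cite{Don02}. For a log Fano pair $(X,\D)$, stability can be read from the Fujita-Li invariant $\FL=A_{X,\D}-S$ on valuations \cite{Fuj19,Li17}, or from the threshold $\delta=\inf A_{X,\D}/S$ \cite{FO18,BJ20}. K-polystability corresponds to a reduced threshold, in which each valuation is first optimized over its twists by a maximal torus \cite{Li22,XZ20,LXZ22}. That invariant is hard to compute.

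Wang \cite{Wan24} found a computable substitute. Take a torus $\IT\seq\Aut(X,\D)$ of rank $r$ and a basis $\xi_1,\dots,\xi_r$ of $N=\Hom(\IG_m,\IT)$. Adjunction and Abban-Zhuang refinement \cite{AZ22} along the toric divisors of $\xi_1,\dots,\xi_r$, one after another, produce a klt pair $(X_r,\D_r)$ carrying a multi-graded linear series $\W$ (Construction \ref{const}). Our purpose is to reprove the following result, which is \cite[Theorem 1.1]{Wan24}.

\begin{thm}[Wang]
\label{thm:main}
Suppose that $\IT$ is a maximal torus of $\Aut(X,\D)$ and that $\Fut|_N=0$. Then
\begin{align*}
(X,\D)\text{ is K-semistable}&\iff \delta(X_r,\D_r;\W)\ge 1,\\
(X,\D)\text{ is K-polystable}&\iff \delta(X_r,\D_r;\W)> 1.
\end{align*}
\end{thm}

The function field of $X$ is $\Ik(X_r)(t_1,\dots,t_r)$ for suitable eigenfunctions $t_i$. The invariant valuations on $X$ are the monomial extensions $v_\xi$ of valuations $v$ on $X_r$, where $\xi\in\IR^r$ lists the values on the $t_i$. We write $|\xi|$ for the $\ell^1$-norm. Theorem \ref{thm:main} follows in a few lines from the next statement.

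\begin{thm}
\label{thm:comparison}
Let $\IT\seq\Aut(X,\D)$ be any torus with $\Fut|_N=0$. There is a constant $C\ge1$ such that, for all $\xi\in\IR^r$ and all valuations $v$ on $X_r$,
\begin{equation}
\label{eq:bound}
C^{-1}\big(A_{X_r,\D_r}(v)+|\xi|\big)\le A_{X,\D}(v_\xi)\le C\big(A_{X_r,\D_r}(v)+|\xi|\big).
\end{equation}
When these numbers are finite, we have
\begin{equation}
\label{eq:FL}
\FL(v_\xi)=A_{X_r,\D_r}(v)-S(\W;v).
\end{equation}
\end{thm}

The idea is to represent $K_X$ by the invariant form
$$\omega=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_r}{t_r}\wedge\eta,$$
where $\eta$ is a rational volume form on $X_r$. Each adjunction then erases one factor $dt_i/t_i$, and each refinement takes the coefficients of the powers of $t_i$. Log discrepancies are computed on the birational model $X_r\times(\IP^1)^r$ of $X$. The bound (\ref{eq:bound}) holds because both models are klt.

\begin{rmk}
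The proof in \cite{Wan24} uses four ingredients that are not needed here.
\begin{enumerate}
\item A lift of valuations from $X_r$ to $X$ preserving $A$ and $S$ separately. It is built from equivariant resolutions and the Bia{\l}ynicki-Birula decomposition.
\item Li's formula for the change of $\FL$ under a twist.
\item A sharpness theorem for the Abban-Zhuang estimate, proved by inversion of adjunction.
\item The existence of a valuation computing $\delta(X_r,\D_r;\W)$, for which the generic limit argument of \cite{BJ20} has to be adapted to $\W$.
\end{enumerate}
The identity (\ref{eq:FL}) is implicit in \cite{Wan24}, as a consequence of the first two items. What we add is its direct proof, and the use of (\ref{eq:bound}) to carry a uniform gap between $X$ and $X_r$ without any minimizer.

As in \cite{Wan24}, we quote the known valuative criteria on $X$ itself (Theorem \ref{thm:criteria}). They do not involve $X_r$ or $\W$. The polystable one rests on the finite generation theorem of \cite{LXZ22}, which we do not reprove. An input of this depth is unavoidable: the case $r=0$ of Theorem \ref{thm:main} already says that K-stable pairs are uniformly K-stable.
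\end{rmk}

\begin{rmk}
Our tools are familiar from the theory of torus actions. The form $\omega$ underlies the canonical divisor formula for $\IT$-varieties \cite{PS11}, which was applied to K-stability in complexity one in \cite{IS17}. Computing $S$ one weight space at a time is the method used for toric varieties in \cite[Section 7]{BJ20} and for spherical varieties in \cite{Zhe26}. Birational product models appear in the study of twists in \cite{Li22} and \cite[Appendix A]{XZ20}.
\end{rmk}

Section \ref{sec:prelim} fixes definitions and states the results we quote. Section \ref{sec:criterion} recalls Wang's construction and proves both theorems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations and conventions}
The base field $\Ik$ is algebraically closed of characteristic zero, and our terminology for pairs follows \cite{KM98,Kol13}. Let $(V,B)$ be a projective klt pair. We write $\Val_V$ for the set of real valuations of $\Ik(V)$ that are trivial on $\Ik$. The log discrepancy $A_{V,B}:\Val_V\to[0,+\infty]$ is lower semicontinuous, and $A_{V,B}(v)$ is the supremum of its values on the retractions of $v$ to log smooth models. These retractions converge to $v$; see \cite[Sections 4 and 5]{JM12}. For a resolution $p:Y\to V$ we have
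\begin{equation}
\label{eq:defA}
A_{V,B}(v)=A_Y(v)+v\big(K_Y-p^*(K_V+B)\big),
\end{equation}
where $K_Y$ and $K_V$ are the divisors of the same rational form. The non-trivial valuations with $A_{V,B}(v)<+\infty$ form the subset $\Val_V^\circ$.

A prime divisor $E$ over $V$ is of \emph{plt type} if it lies on a projective birational model $\pi:Y\to V$ such that $-E$ is $\IQ$-Cartier and $\pi$-ample, and $(Y,E+B_Y)$ is plt. Here $B_Y$ is the strict transform of $B$, with the component $E$ removed if it occurs. In this case $\pi$ contracts no divisor other than $E$, and $(E,\Diff_E(B_Y))$ is klt. For a $\IQ$-Cartier $\IQ$-divisor $D$ on $V$ we put
$$\rho_E(D):=\big(\pi^*D-\ord_E(D)E\big)\big|_E.$$
This is a $\IQ$-Cartier $\IQ$-divisor on $E$, not only a class, and it is linear in $D$.

\subsection{Multi-graded linear series and refinements}
We spell out the definitions of \cite[Section 2]{AZ22} in terms of rational functions. A \emph{linear series} $(U,D)$ on $V$ consists of a $\IQ$-Cartier $\IQ$-divisor $D$ and a subspace $U\seq H^0(V,D)\seq\Ik(V)$. Its members are the divisors $\dv f+D$ for $0\ne f\in U$.

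Let $E$ be of plt type and let $t\in\Ik(V)$ satisfy $\ord_E(t)=1$. The \emph{refinement} of $(U,D)$ by $E$ is the collection of linear series
\begin{equation}
\label{eq:refine}
\Big(\big\{(t^{-a}f)|_E : f\in U,\ \ord_E(f)\ge a\big\},\ \rho_E(D+a\dv t)\Big),\qquad a\in\IZ.
\end{equation}
The $a$-th one is the restriction to $E$ of $U\cap H^0(Y,\pi^*D-jE)$, where $j=a+\ord_E(D)$. It is usually labelled by $j$, but labels play no role below. A multi-graded linear series is refined piece by piece.

For $v\in\Val_V$, filter $U$ by the values of $v$ on functions and set
$$\sigma(U;v):=\sum_{\lambda\in\IR}\lambda\cdot\dim\gr_v^\lambda U.$$
Let $W_\bullet$ be a multi-graded linear series whose non-zero pieces of first degree $m$ are the finitely many $(U_j,D_j)$. The largest value of $v$ on an $m$-basis type divisor of $W_\bullet$ is
\begin{equation}
\label{eq:defS}
S_m(W_\bullet;v)=\frac{\sum_j\big(\sigma(U_j;v)+v(D_j)\dim U_j\big)}{m\sum_j\dim U_j}.
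\end{equation}
Its limit over sufficiently divisible $m$ is $S(W_\bullet;v)$. We define
$$\FL(W_\bullet;v):=A_{V,B}(v)-S(W_\bullet;v),\qquad
\delta(V,B;W_\bullet):=\inf_{v\in\Val_V^\circ}\frac{A_{V,B}(v)}{S(W_\bullet;v)},$$
with $\delta=+\infty$ when $V$ is a point. Thus $\delta\ge1$ means that $\FL(W_\bullet;\cdot)\ge0$ on $\Val_V^\circ$. Likewise, $\delta>1$ means that $\FL(W_\bullet;\cdot)\ge\varepsilon A_{V,B}$ on $\Val_V^\circ$ for some $\varepsilon>0$.

For the anti-canonical ring $R_\bullet$ of a log Fano pair $(X,\D)$, where $R_m=H^0(X,-m(K_X+\D))$, we write simply $S_m(w)$, $S(w)$ and $\FL(w)$.

\subsection{Twists of valuations and toric divisors}
\label{subsec:torus}
Let $(X,\D)$ be log Fano and let $\IT\seq\Aut(X,\D)$ be a torus. A basis $\xi_1,\dots,\xi_r$ of $N$ identifies both $N$ and the weight lattice $M$ with $\IZ^r$. The canonical linearization gives weight decompositions $R_m=\bigoplus_\alpha R_{m,\alpha}$. The Futaki invariant is given by the barycenter of the weights (see e.g.\ \cite{Xu25}):
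\begin{equation}
\label{eq:Fut}
\Fut(\xi)=-\lim_{m\to\infty}\la b_m,\xi\ra,\qquad b_m:=\frac1{m\dim R_m}\sum_\alpha(\dim R_{m,\alpha})\,\alpha.
\end{equation}

The field $\Ik(X)$ is generated by eigenfunctions, namely by quotients of eigensections. Their weights form a subgroup of $M$, which is all of $M$ because the action is faithful. Fix eigenfunctions $t_1,\dots,t_r$ whose weights are dual to $\xi_1,\dots,\xi_r$, and let $F=\Ik(X)^\IT$. The eigenspace of weight $\alpha$ is $F t^\alpha$. Hence the $t_i$ are algebraically independent over $F$, and $\Ik(X)=F(t_1,\dots,t_r)$.

A valuation $v$ of $F/\Ik$ and a vector $\xi\in\IR^r$ define a $\IT$-invariant valuation $v_\xi$ by
\begin{equation}
\label{eq:monomial}
v_\xi\Big(\sum_\alpha f_\alpha t^\alpha\Big)=\min_\alpha\big\{v(f_\alpha)+\la\alpha,\xi\ra\big\},\qquad f_\alpha\in F.
\end{equation}
Every invariant valuation $w$ has this form (cf.\ \cite[Lemma 4.2]{BHJ17}). Indeed, the subspaces $\{w\ge\lambda\}$ of $\bigoplus_\alpha Ft^\alpha$ are $\IT$-stable, hence spanned by eigenfunctions. The \emph{twists} of $v_\xi$ are the valuations $v_{\xi'}$ with $\xi'\in\IR^r$.

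When $v$ is trivial, $v_\xi$ is denoted by $\wt_\xi$. For primitive $\xi\in N$ it is the valuation $\ord_E$ induced by the product test configuration of $\xi$, and $E$ is called the \emph{toric divisor} of $\xi$. The same definition applies to a torus action on any projective klt pair.

The next fact is standard (cf.\ \cite{Kol04}). Its only role is to show that the objects in Theorem \ref{thm:main} are defined.

\begin{lem}
\label{lem:plt}
The toric divisor $E$ of a faithful $\IG_m$-action on a projective klt pair $(V,B)$ is of plt type.
\end{lem}

\begin{proof}
Let $Y=\Proj_V\bigoplus_{j\ge0}\mathfrak a_j$, where the $\mathfrak a_j$ are the valuation ideals of $\ord_E$. Then $Y\to V$ is an isomorphism away from the center of $E$. By \cite{Sum74} we may work over an invariant affine open set $\Spec\Lambda$ meeting that center. There $\Lambda=\bigoplus_{j\ge0}\Lambda_j$ and $\mathfrak a_j=\Lambda_{\ge j}$.

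So $\bigoplus_j\mathfrak a_j$ is the non-negative part of $\Lambda[u]$, where $\deg u=-1$. It is finitely generated, and $Y$ is covered by the charts
$$\Spec\,(\Lambda_f[u])_0=(V'\times\IA^1_u)/\mu_d,\qquad V'=\{f=1\},\quad 0\neq f\in\Lambda_d,\quad d>0.$$
In such a chart $E$ is the image of $\{u=0\}$, and $dE=\dv f$. Hence $-E$ is $\IQ$-Cartier and ample over $V$.

The action map $V'\times\IG_m\to\{f\ne0\}$ is an \'etale $\mu_d$-cover. It pulls $B$ back to a divisor $B'\times\IG_m$, so $(V',B')$ is klt. Thus $(Y,E+B_Y)$ is locally the quotient of the plt pair $(V',B')\times(\IA^1,\{0\})$ by a finite group acting freely off $\{u=0\}$. It is plt by \cite[Proposition 5.20]{KM98}.
\end{proof}

\subsection{Valuative criteria of K-stability}
K-stability enters the proof only through the following known statements.

\begin{thm}
\label{thm:criteria}
Let $(X,\D)$ be a log Fano pair, and let $\IT\seq\Aut(X,\D)$ be a maximal torus with $\Fut|_N=0$. Let $w$ range over the $\IT$-invariant valuations with $A_{X,\D}(w)<+\infty$.
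\begin{enumerate}
\item[(a)] $(X,\D)$ is K-semistable if and only if $\FL(w)\ge0$ for every $w$.
\item[(b)] $(X,\D)$ is K-polystable if and only if there is $\varepsilon>0$ such that every $w$ has a twist $w'$ with $\FL(w')\ge\varepsilon A_{X,\D}(w')$.
\end{enumerate}
\end{thm}

Part (a) is the Fujita-Li criterion \cite{Fuj19,Li17,BJ20} in its equivariant form \cite[Theorem 1.2]{Zhu21}. The condition in (b) says that the reduced delta invariant is greater than one. It is equivalent to reduced uniform K-stability by \cite[Theorem 1.3]{Li22} and \cite[Remark A.3]{XZ20}, and hence to K-polystability by \cite[Theorem 1.6]{LXZ22}.

\section{The Valuative Criterion of K-polystability}
\label{sec:criterion}

We keep the notation of Section \ref{subsec:torus} and assume that $\Fut|_N=0$. Put $F_i=F(t_{i+1},\dots,t_r)$, so that $F_0=\Ik(X)$ and $F_r=F$.

\subsection{Construction of \texorpdfstring{$(X_r,\D_r,\W)$}{the triple}}

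\begin{const}[{\cite[Construction 4.1]{Wan24}}]
\label{const}
Start from $(X_0,\D_0)=(X,\D)$ and $W^{X_0}_\bullet=R_\bullet$. For $1\le i\le r$, let $X_i$ be the toric divisor of $\xi_i$ over $X_{i-1}$, and let $\pi_i:Y_i\to X_{i-1}$ be its plt-type blowup. Let $\D_{Y_i}$ be the strict transform of $\D_{i-1}$ with $X_i$ removed. Set $\D_i=\Diff_{X_i}(\D_{Y_i})$, and let $W^{X_i}_\bullet$ be the refinement of $W^{X_{i-1}}_\bullet$ by $X_i$.
\end{const}

Each step is canonical, so $\IT$ acts on the klt pair $(X_i,\D_i)$. By induction we have $\Ik(X_i)=F_i$, equivariantly. Indeed, $\wt_{\xi_i}$ is the $t_i$-adic valuation of $F_{i-1}=F_i(t_i)$, so that
\begin{equation}
\label{eq:localring}
\mathcal O_{Y_i,X_i}=F_i[t_i]_{(t_i)},
\end{equation}
and restriction to $X_i$ means setting $t_i=0$. In particular $\xi_{i+1}$ acts faithfully on $X_i$, and Lemma \ref{lem:plt} applies at the next step. At the end we have $\Ik(X_r)=F$. So the invariant valuations on $X$ are exactly the $v_\xi$ with $v\in\Val_{X_r}$ and $\xi\in\IR^r$.

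\subsection{The invariant volume form}
Choose a non-zero rational form $\eta$ of top degree on $X_r$, taking $\eta=1$ if $X_r$ is a point. On $X_i$ define
$$\omega_i:=\frac{dt_{i+1}}{t_{i+1}}\wedge\cdots\wedge\frac{dt_r}{t_r}\wedge\eta,\qquad K_{X_i}:=\dv\omega_i,\qquad L_i:=-(K_{X_i}+\D_i).$$
We use $\omega_i$ to define the canonical divisor on every birational model of $X_i$. All equalities of divisors below are exact equalities, not linear equivalences.

Since $\omega_0$ is $\IT$-invariant, the canonical action on $R_m=H^0(X,mL_0)\seq\Ik(X)$ is the action on functions. Therefore
$$R_{m,\alpha}=U_{m,\alpha}\cdot t^\alpha\qquad\text{for subspaces } U_{m,\alpha}\seq F.$$

\begin{lem}
\label{lem:series}
There are $\IQ$-Cartier $\IQ$-divisors $B_1,\dots,B_r$ on $X_r$, independent of $m$, such that the pieces of $\W$ of first degree $m$ are
$$\big(U_{m,\alpha},\ mL_r+\alpha_1B_1+\cdots+\alpha_rB_r\big),\qquad\alpha\in\IZ^r.$$
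\end{lem}

\begin{proof}
Write $\rho_i=\rho_{X_i}$. By (\ref{eq:localring}), the form $\omega_{i-1}=\frac{dt_i}{t_i}\wedge\omega_i$ has a simple pole along $X_i$, with residue $\omega_i$. So $X_i$ has coefficient zero in $K_{Y_i}+X_i+\D_{Y_i}$. This divisor differs from $\pi_i^*(K_{X_{i-1}}+\D_{i-1})$ by a multiple of $X_i$, whence
$$\rho_i(K_{X_{i-1}}+\D_{i-1})=(K_{Y_i}+X_i+\D_{Y_i})|_{X_i}=K_{X_i}+\D_i.$$
The last equality is the definition of the different by the Poincar\'e residue \cite[Definition 4.2]{Kol13}. Thus $\rho_i(L_{i-1})=L_i$.

Now apply (\ref{eq:refine}) to $\big(\bigoplus_\alpha U_{m,\alpha}t^\alpha,\,mL_0\big)$, using $t=t_1,\dots,t_r$ in turn. The $i$-th step, with $a=\alpha_i$, takes the coefficient of $t_i^{\alpha_i}$ and replaces the divisor $D$ by $\rho_i(D)+\alpha_i\rho_i(\dv t_i)$. The lemma follows with $B_i=\rho_r\circ\cdots\circ\rho_i(\dv_{X_{i-1}}t_i)$.
\end{proof}

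\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $w=v_\xi$. We show that $A$ and $S$ both change by $w(L_0)-v(L_r)$ when we pass from $v$ to $w$. The bound (\ref{eq:bound}) is obtained along the way.

\emph{Log discrepancies.} Consider the klt pair $(P,\D_P)=(X_r,\D_r)\times(\IP^1)^r$, with coordinates $t_1,\dots,t_r$ on the second factor. Its function field is $\Ik(X)$. Let $H=\sum_i(\{t_i=0\}+\{t_i=\infty\})$. The shape of $\omega_0$ gives
$$L_P:=-(K_P+\D_P)=\pr_1^*L_r+H.$$
We claim that
\begin{equation}
\label{eq:product}
w(L_P)=v(L_r)+|\xi|,\qquad A_{P,\D_P}(w)=A_{X_r,\D_r}(v)+|\xi|.
\end{equation}
The first equality holds because $w(H)=|\xi|$. For the second, suppose first that $v$ is monomial on a log smooth model $Z$ of $(X_r,\D_r)$. Then $w$ is monomial on $Z\times(\IP^1)^r$, with the weights of $v$ and the additional weights $|w(t_i)|$ along components of $H$. This gives the equality. For general $v$, let $v^Z$ be its retraction to such a model. Then $(v^Z)_\xi$ is a retraction of $w$, and it converges to $w$ by (\ref{eq:monomial}). Passing to the limit over $Z$ gives ``$\ge$'', and lower semicontinuity gives ``$\le$''.

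Take a common resolution $p:Y\to X$, $q:Y\to P$ such that $K_Y+p^*L_0$ and $K_Y+q^*L_P$ are supported on a simple normal crossing divisor $E=\sum_jE_j$. By (\ref{eq:defA}),
\begin{align*}
A_{X,\D}(w)&=A_Y(w)+w(K_Y)+w(L_0)=A_{Y,E}(w)+\textstyle\sum_ja_j\,w(E_j),\\
A_{P,\D_P}(w)&=A_Y(w)+w(K_Y)+w(L_P)=A_{Y,E}(w)+\textstyle\sum_ja'_j\,w(E_j),
\end{align*}
where $a_j=A_{X,\D}(E_j)$ and $a_j'=A_{P,\D_P}(E_j)$. These coefficients are positive because both pairs are klt, and $A_{Y,E}(w)\ge0$ because $(Y,E)$ is lc. Comparing the right-hand expressions and using (\ref{eq:product}), we get (\ref{eq:bound}) with $C=\max_j\{1,a_j/a_j',a_j'/a_j\}$. Comparing the middle expressions and using (\ref{eq:product}), we get
\begin{equation}
\label{eq:A}
A_{X,\D}(w)-w(L_0)=A_{X_r,\D_r}(v)-v(L_r).
\end{equation}

\emph{$S$-invariants.} Assume that the log discrepancies are finite. By (\ref{eq:monomial}),
$$\sigma(R_m;w)=\sum_\alpha\big(\sigma(U_{m,\alpha};v)+\la\alpha,\xi\ra\dim U_{m,\alpha}\big).$$
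Put $s_m=\frac1{m\dim R_m}\sum_\alpha\sigma(U_{m,\alpha};v)$ and $\zeta=(v(B_1),\dots,v(B_r))$. Then (\ref{eq:defS}) and Lemma \ref{lem:series} give
$$S_m(w)=s_m+w(L_0)+\la b_m,\xi\ra,\qquad S_m(\W;v)=s_m+v(L_r)+\la b_m,\zeta\ra.$$
Since $\Fut|_N=0$, we have $b_m\to0$ by (\ref{eq:Fut}). Hence
\begin{equation}
\label{eq:S}
S(w)-w(L_0)=S(\W;v)-v(L_r).
\end{equation}
Subtracting (\ref{eq:S}) from (\ref{eq:A}) proves (\ref{eq:FL}).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:bound}), the invariant valuations of finite log discrepancy on $X$ are the $v_\xi$ with $v$ trivial or in $\Val^\circ_{X_r}$. By (\ref{eq:FL}) they satisfy $\FL(v_\xi)=\FL(\W;v)$, which is zero for trivial $v$. So the statement on K-semistability follows from Theorem \ref{thm:criteria}(a).

Suppose that $(X,\D)$ is K-polystable, and take $\varepsilon$ as in Theorem \ref{thm:criteria}(b). For each $v\in\Val^\circ_{X_r}$, some twist $v_\xi$ of $v_0$ satisfies
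$$\FL(\W;v)=\FL(v_\xi)\ge\varepsilon A_{X,\D}(v_\xi)\ge\varepsilon C^{-1}A_{X_r,\D_r}(v).$$
Hence $\delta(X_r,\D_r;\W)>1$.

Conversely, suppose that $\delta(X_r,\D_r;\W)>1$. Then there is $\varepsilon>0$ such that
$$\FL(v_0)=\FL(\W;v)\ge\varepsilon A_{X_r,\D_r}(v)\ge\varepsilon C^{-1}A_{X,\D}(v_0)$$
whenever $v$ is trivial or in $\Val^\circ_{X_r}$. Since $v_0$ is a twist of every $v_\xi$, the pair $(X,\D)$ is K-polystable by Theorem \ref{thm:criteria}(b).
\end{proof}

\begin{ex}[Plane conics]
We check (\ref{eq:FL}) on the first example of \cite{Wan24}. Let $Q=\{xz=y^2\}\seq\IP^2$ and $0<c<1$. The action with weights $(0,1,2)$ gives a maximal torus of $\Aut(\IP^2,cQ)$. The involution $x\leftrightarrow z$ inverts this torus, so $\Fut|_N=0$. Here $X_1=\IP^1$, with coordinate $h=xz/y^2$.

The curves $Q$, $\{z=0\}$, $\{y=0\}$ and $\{xz=ay^2\}$, for $a\ne0,1$, define invariant valuations. These restrict to $\ord_1$, $\ord_0$, $2\ord_\infty$ and $\ord_a$ on $\Ik(h)$. An irreducible plane curve of degree $d$ has $S=\frac{3-2c}{3d}$. By (\ref{eq:FL}), the values of $\FL(W^{X_1}_\bullet;\cdot)$ at the points $1,0,\infty,a$ are
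$$\frac{3-4c}6,\qquad\frac{2c}3,\qquad\frac c3,\qquad\frac{3+2c}6.$$
These agree with the computation by Zariski decomposition in \cite[Section 4]{Wan24}. The pair is therefore K-polystable exactly when $c<\frac34$, as first shown in \cite{LS14}.
\end{ex}

\begin{rmk}
Let $g$ be a positive continuous function on the moment polytope, and assume $\Fut_g|_N=0$ in place of $\Fut|_N=0$. The weighted invariant $S^g$ is defined by multiplying the terms of weight $\alpha$ in both sums of (\ref{eq:defS}) by $g(\alpha/m)$. Then $b_m$ is replaced by the $g$-weighted barycenter, which again tends to zero. So Theorem \ref{thm:comparison} holds for $S^g$, with the same proof. The argument above then reduces the weighted criterion of \cite[Section 4]{Wan24} to the weighted form of Theorem \ref{thm:criteria}; see \cite{HL23,BLXZ23} for the weighted theory.
\end{rmk}

\begin{thebibliography}{BLXZ23}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

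\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BLXZ23]{BLXZ23} H.~Blum, Y.~Liu, C.~Xu and Z.~Zhuang, \emph{The existence of the K\"ahler-Ricci soliton degeneration}, Forum Math. Pi \textbf{11} (2023), e9.

\bibitem[Don02]{Don02} S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\IQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

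\bibitem[HL23]{HL23} J.~Han and C.~Li, \emph{On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math. \textbf{76} (2023), 1793--1867.

\bibitem[IS17]{IS17} N.~Ilten and H.~S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. \textbf{166} (2017), 177--204.

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol04]{Kol04} J.~Koll\'ar, \emph{Seifert $\IG_m$-bundles}, arXiv:math/0404386.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

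\bibitem[Li22]{Li22} C.~Li, \emph{$G$-uniform stability and K\"ahler-Einstein metrics on Fano varieties}, Invent. Math. \textbf{227} (2022), 661--744.

\bibitem[LS14]{LS14} C.~Li and S.~Sun, \emph{Conical K\"ahler-Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[PS11]{PS11} L.~Petersen and H.~S\"u\ss, \emph{Torus invariant divisors}, Israel J. Math. \textbf{182} (2011), 481--504.

\bibitem[Sum74]{Sum74} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Tia97]{Tia97} G.~Tian, \emph{K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

\bibitem[Wan24]{Wan24} L.~Wang, \emph{A valuative criterion of K-polystability}, arXiv:2406.06176.

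\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge Univ. Press, 2025.

\bibitem[XZ20]{XZ20} C.~Xu and Z.~Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. \textbf{192} (2020), 1005--1068.

\bibitem[Zhe26]{Zhe26} R.~Zheng, \emph{K-stability of $\IQ$-Fano spherical varieties via compatible divisors}, arXiv:2601.00054.

\bibitem[Zhu21]{Zhu21} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
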